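# Bounds on charmonium absorption in p+A collisions at SPS and FAIR energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the Wigner projection of the Remler formalism to a charm pair that is absorbed while it forms. The problem is solved exactly for oscillator wave functions, a color-dipole cross section and any superposition of Gaussian sources. We show that the $\chi_c/J/\psi$ and $\psi'/J/\psi$ ratios in p+p collisions limit the coherence of the source. This gives two-sided bounds on the $J/\psi$ survival probability that hold at every energy, for every density profile and to all orders in the density. With ratios taken from data, formation effects can lower the survival probability by at most 3% below its Glauber value. For an energy-independent dipole cross section, an absorption cross section of 7 mb at the SPS then implies a survival probability of 0.51–0.70 in p+Au collisions at 29 GeV. The corresponding effective cross section is 5–11 mb, in place of the 10–20 mb recently assumed. The bounds concern final-state absorption only.

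*Keywords:* Charmonium, Cold Nuclear Matter, Remler Formalism, Formation Time

## 1. Introduction

Since Matsui and Satz [1] proposed $J/\psi$ suppression as a signal of deconfinement, charmonium has been a standard probe of dense QCD matter. The programs at the SPS and FAIR will use it at large baryon density. Their interpretation requires the absorption of charmonium in ordinary nuclear matter, which is studied in p+A collisions.

Song, Zhao, Aichelin and Bratkovskaya [2,3] recently computed this baseline with the Remler formalism [4] in the PHSD transport approach. They project the $c\bar c$ pair on the bound states, discarding the negative part of the $1P$ Wigner function and giving the $\psi'$ a $1S$ shape. Each state is then absorbed with a constant cross section. For the $J/\psi$ they fit 7 mb at 400 GeV and 10 mb at 158 GeV. For 29 GeV they assume 10–20 mb, and twice as much for the $\psi'$. Other FAIR estimates extrapolate fitted cross sections in the beam energy [5,6], most recently after removing initial-state energy loss [6].

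One reason to expect stronger absorption at low energy is that the pair has more time to expand inside the nucleus. Kopeliovich and Zakharov [7] described this expansion by an oscillator with an imaginary potential (see also [8]). The coupled-channel calculations of Refs. [9,10] used the measured $\psi'/J/\psi$ ratio to constrain a pure initial state.

We adopt the dynamics of Ref. [7], but keep the mixed initial state of the Remler formalism and leave it undetermined within a large class. The new results are the inequality (7), by which p+p data limit the coherence of that state, and the bounds (10), (11) and (17) that follow from it. They replace the extrapolation to FAIR by a derived interval.

## 2. Remler formalism in nuclear matter

The yield of a state $\Phi$ is its projection on the density matrix $\rho$ of the color-singlet pair,

$$
N_\Phi=\langle\Phi|\rho|\Phi\rangle=\int\frac{d^3r\,d^3p}{(2\pi)^3}\,W_\Phi(\mathbf r,\mathbf p)\,W(\mathbf r,\mathbf p). \tag{1}
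$$

Spin factors cancel in the ratios per state used below. We evaluate Eq. (1) after the pair has left the nucleus, under three assumptions.

(i) The charmonia are the levels of one isotropic oscillator of length $b$. We write $\mathbf x=\mathbf r/b$, $\mathbf k=b\mathbf p$, $\mathbf a=(\mathbf x+i\mathbf k)/\sqrt2$ and $\hat N=\mathbf a^\dagger\!\cdot\mathbf a$.

(ii) The pair is created at a point and moves on a straight line through the nucleon density $n_A(z)$. It is absorbed with the dipole cross section $\sigma_0x_\perp^2$, so $\sigma_0$ is the cross section of a fully formed $J/\psi$. Regeneration and the real part of the scattering amplitude are neglected. Thus

$$
\frac{d\rho}{dz}=-\frac{iq}{2}[\hat N,\rho]-\frac{\mu(z)}{2}\{x_\perp^2,\rho\},\qquad
\mu=\sigma_0n_A,\qquad q=\frac{M_{\psi'}-M_{J/\psi}}{\beta\gamma}, \tag{2}
$$

where $\beta\gamma$ refers to the target frame. The optical depth of the path is $t=\int\mu\,dz$.

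(iii) The initial Wigner function is the same as in p+p collisions. It is a superposition, with arbitrary non-negative weights, of Gaussians

$$
W_V\propto\exp\Big[-\sum_{i=1}^3\xi_i^TV^{-1}\xi_i\Big],\qquad \xi_i=(x_i,k_i)^T. \tag{3}
$$

Here $V$ is any positive $2\times2$ matrix obeying the uncertainty relation $\det V\ge1$. The source may have any size, any momentum width and any position–momentum correlation.

Consider first one Gaussian, and let $|v)=e^{\mathbf v\cdot\mathbf a^\dagger}|0\rangle$. The expectation value of $\rho$ in a coherent state is the convolution of Eq. (3) with the ground-state Wigner function, that is, a Gaussian with matrix $V+1$. By analyticity this fixes the kernel

$$
(u|\rho|v)=n\exp\sum_i\Big[\chi_i\bar u_iv_i-\tfrac12\big(Y_i\bar u_i^2+\bar Y_iv_i^2\big)\Big]. \tag{4}
$$

At production all three directions have

$$
\chi=\frac{\det V-1}{\det(V+1)},\qquad Y=\frac{V_{kk}-V_{xx}-2iV_{xk}}{\det(V+1)}. \tag{5}
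$$

The eigenvalues of $(V-1)(V+1)^{-1}$ are $\chi\pm|Y|$. Hence $\chi\ge0$ and $\chi+|Y|<1$. The parameter $Y$ measures the $1S$–$2S$ coherence and is positive for a spatially compact source.

With $|2S\rangle=-\mathbf a^{\dagger2}|0\rangle/\sqrt6$, Taylor expansion of Eq. (4) gives the yields per state,

$$
N_{1S}=n,\qquad N_{1P}=\frac n3\sum_i\chi_i,\qquad
N_{2S}=\frac n3\sum_i\chi_i^2+\frac n6\Big|\sum_iY_i\Big|^2. \tag{6}
$$

These expressions include the negative parts of the Wigner functions. Exact oscillator projections were used for coalescence in Ref. [11].

Let $\langle\cdots\rangle$ denote the average over the Gaussians, each weighted with its $J/\psi$ yield in p+p collisions. The p+p ratios are

$$
r_1\equiv\frac{N_{1P}}{N_{1S}}=\langle\chi\rangle,\qquad
r_2\equiv\frac{N_{2S}}{N_{1S}}=\langle\chi^2\rangle+\tfrac32\langle|Y|^2\rangle .
$$

Since $\langle\chi^2\rangle\ge\langle\chi\rangle^2$, we obtain

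$$
\langle|Y|^2\rangle\le\varepsilon^2\equiv\tfrac23\,(r_2-r_1^2),\qquad
\big\langle|Y|^2+\tfrac13\chi^2\big\rangle\le\kappa\equiv\tfrac13r_2+\tfrac12\varepsilon^2 . \tag{7}
$$

Both are equalities for a single Gaussian. The $\chi_c$ yield thus fixes a minimum incoherent part of the $\psi'$ yield, and only the remainder can interfere with the $J/\psi$.

Equation (2) preserves the form (4). Multiplying $\rho$ from the left by $a_i^\dagger$ or $a_i$ acts on the kernel as $\bar u_i$ or $\partial/\partial\bar u_i$. Therefore $x_\perp^2\rho$ corresponds to the factor $\frac12[(1-Y_\perp)\bar{\mathbf u}_\perp+\chi_\perp\mathbf v_\perp]^2+1-Y_\perp$. Comparing coefficients gives

$$
\frac{n'}{n}=\frac{\chi_\perp'}{\chi_\perp}=-\mu\,(1-\mathrm{Re}\,Y_\perp),\qquad
Y_\perp'=-iqY_\perp+\frac\mu2\big[(1-Y_\perp)^2+\chi_\perp^2\big], \tag{8}
$$

while $\chi_\parallel=\chi$ and $Y_\parallel=Ye^{-iqz}$. Let $S=n(\infty)/n(0)$. Then $\chi_\perp=\chi S$ at the exit, and the survival probabilities are exactly

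$$
S_{J/\psi}=\langle S\rangle,\qquad
S_{\chi_c}=\frac{\langle\chi\,(S+2S^2)\rangle}{3r_1},\qquad
S_{\psi'}=\frac{\big\langle\chi^2(S+2S^3)+\frac12S\,|2Y_\perp+Y_\parallel|^2\big\rangle}{3r_2}. \tag{9}
$$

Our main result is that, for every $q$ and every profile $\mu(z)\ge0$,

$$
\boxed{\ \frac{e^{-t}}{1+\varepsilon^2}\ \le\ S_{J/\psi}\ \le\ \frac{1}{(1+t/2)^2}\,\Psi\Big(\frac{t}{2+t}\Big)\ } \tag{10}
$$

where

$$
\Psi(\ell)=1+2\varepsilon\ell+\kappa\big[(1-\ell)^{-2}-1-2\ell\big].
$$

If the density along the path has a single maximum $\mu_m$, as for a uniform or Woods–Saxon nucleus, then also

$$
S_{J/\psi}\le(1+\ell^2)\,\Psi(\ell)\,\exp\Big[-t\,\frac{1-\ell^2}{1+\ell^2}\Big],\qquad \ell=\tanh\frac{\mu_m}{q}. \tag{11}
$$

The second upper bound is the useful one at low energy, where $q$ is large.

To prove these bounds we propagate the detected $J/\psi$ backwards. Let $s$ be the distance measured back from the exit, and let $U$ be the propagator from that point to the exit. It obeys $dU/ds=-\frac12U(iq\hat N+\mu x_\perp^2)$. On $|v)$ the operators act as $\hat N\to\mathbf v\cdot\partial_{\mathbf v}$ and $x_i\to(v_i+\partial_{v_i})/\sqrt2$. Hence $\langle0|U|v)=\mathcal A\,e^{-\lambda v_\perp^2/2}$, with

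$$
\frac{d\lambda}{ds}=-iq\lambda+\frac\mu2(1-\lambda)^2,\qquad
\frac{d\ln\mathcal A}{ds}=-\frac\mu2(1-\lambda),\qquad \lambda(0)=0,\quad\mathcal A(0)=1. \tag{12}
$$

The states $|j\rangle=(\mathbf a_\perp^{\dagger2}/2)^j|0\rangle/j!$ are orthonormal and satisfy $\frac12\mathbf a_\perp^2|j\rangle=j|j-1\rangle$. In this basis $U^\dagger|0\rangle=\bar{\mathcal A}\sum_j(-\bar\lambda)^j|j\rangle$.

Equation (4) states that initially $\rho=n\,e^{-Y\mathbf a^{\dagger2}/2}\,\chi^{\hat N}\,e^{-\bar Y\mathbf a^2/2}$. Applying $e^{-\bar Y\mathbf a^2/2}$ to $U^\dagger|0\rangle$ gives the coefficients $\bar{\mathcal A}(-\bar\lambda)^j(1-\bar\lambda\bar Y)^{-j-1}$. Summing their squared moduli with weights $\chi^{2j}$, we find

$$
S=\frac{|\mathcal A|^2}{|1-\lambda Y|^2-\chi^2|\lambda|^2}, \tag{13}
$$

with $\lambda$ and $\mathcal A$ taken at the production point.

The energy drops out of the equation for $|\lambda|^2$ that follows from Eq. (12):

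$$
\frac{d|\lambda|^2}{ds}=\mu\big[(1+|\lambda|^2)\,\mathrm{Re}\,\lambda-2|\lambda|^2\big]. \tag{14}
$$

Solving for $\mu\,\mathrm{Re}\,\lambda$ and inserting it in $\ln|\mathcal A|^2=-t+\int\mu\,\mathrm{Re}\,\lambda\,ds$ gives the identity

$$
|\mathcal A|^2=e^{-t}\,(1+|\lambda|^2)\,\exp\Big[2\int\frac{\mu\,|\lambda|^2}{1+|\lambda|^2}\,ds\Big]. \tag{15}
$$

The last factor is at least one. Equation (13) and the Cauchy–Schwarz inequality then give

$$
S\ge e^{-t}\,\frac{1+|\lambda|^2}{(1+|\lambda||Y|)^2}\ge\frac{e^{-t}}{1+|Y|^2}. \tag{16}
$$

Jensen's inequality and Eq. (7) yield the lower bound in Eq. (10).

For the upper bounds, suppose that $|\lambda|\le\ell<1$. The denominator of Eq. (13) is then at least $(1-\ell|Y|)^2-\ell^2\chi^2$. The inverse of this quantity is the mean of $(1-\ell h)^{-2}$ over the interval $|Y|-\chi\le h\le|Y|+\chi$.

On this interval $|h|<1$, so $h^j\le h^2$ for $j\ge2$. The power series therefore gives

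$$
(1-\ell h)^{-2}\le1+2\ell h+h^2\big[(1-\ell)^{-2}-1-2\ell\big].
$$

The means of $h$ and $h^2$ are $|Y|$ and $|Y|^2+\chi^2/3$. With Eq. (7) it follows that $S_{J/\psi}\le|\mathcal A|^2\,\Psi(\ell)$.

Equation (14) implies $d|\lambda|/ds\le\frac\mu2(1-|\lambda|)^2$. Thus $|\lambda|\le t/(2+t)$ at every point, with $t$ the optical depth from that point to the exit. The second of Eqs. (12) then gives $|\mathcal A|^2\le(1+t/2)^{-2}$. This completes the proof of Eq. (10).

For Eq. (11) we set $w=(1+\lambda)/(1-\lambda)$, which obeys $dw/ds=\mu-\frac{iq}2(w^2-1)$. At constant $\mu$ this flow maps the half-plane $\mathrm{Re}\,w>0$ holomorphically into itself, because $|\lambda|<1$ is preserved. By the Schwarz–Pick lemma it does not increase the hyperbolic distance $d$, whose line element is $|dw|/\mathrm{Re}\,w$.

The flow has the fixed point $w_*=(1-2i\mu/q)^{1/2}$. Since $|w_*|\ge\mathrm{Re}\,w_*\ge1$, a change $\Delta\mu$ moves this point by a distance of at most $|\Delta\mu|/q$.

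Now take a step-function profile, starting outside the nucleus where $w=w_*=1$. Then $d(w,w_*)$ is at most $1/q$ times the total variation of $\mu$ up to $s$, and $d(1,w_*)\le\mu(s)/q$. For a profile with a single maximum the two add up to at most $2\mu_m/q$.

Since $d(1,w)=2\,\mathrm{artanh}|\lambda|$, we have $|\lambda|\le\tanh(\mu_m/q)$ along the whole path. Continuous profiles follow by taking limits. Inserting this in Eq. (15) proves Eq. (11). For $q\to\infty$ we get $\lambda\to0$ and $S\to e^{-t}$, which recovers absorption with a constant cross section.

The excited states are bounded by combining Eqs. (9) and (16):

$$
\begin{aligned}
S_{\chi_c}&\ge\frac13\,\frac{e^{-t}}{1+\varepsilon^2/r_1}+\frac23\,\frac{e^{-2t}}{(1+\varepsilon^2/r_1)^2},\\[2pt]
S_{\psi'}&\ge\frac{r_1^2}{3r_2}\left[\frac{e^{-t}}{1+\varepsilon^2}+\frac{2e^{-3t}}{1+7\varepsilon^2}\right].
\end{aligned} \tag{17}
$$

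The first line is Jensen's inequality with weight $\chi/r_1$, together with $\langle\chi|Y|^2\rangle\le\varepsilon^2$. In the second we dropped the last term of Eq. (9) and used $\langle\chi^2S^j\rangle\ge r_1^2/\langle S^{-j}\rangle$ and $(1+|Y|^2)^3\le1+7|Y|^2$.

## 3. Results

We first fix $r_1$ and $r_2$. The fractions of $J/\psi$ coming from $\psi'$ and $\chi_c$ decays in p+p collisions are $f_{\psi'}=(8.1\pm0.3)\%$ and $f_\chi=(25\pm5)\%$ [12]. The most precise single values of $f_\chi$ in that compilation, from HERA-B, are 20–21%. With $f_d=1-f_{\psi'}-f_\chi$,

$$
r_1=\frac{f_\chi}{3B_\chi f_d},\qquad r_2=\frac{f_{\psi'}}{B_{\psi'}f_d}.
$$

Here $B_{\psi'}\simeq0.61$ is the branching ratio to $J/\psi$, and $B_\chi\simeq0.224$ is the corresponding average over the nine $\chi_c$ states [13].

For $f_\chi=20\%$ we get $r_1=0.41$ and $r_2=0.18$. We adopt $r_1\ge0.40$ and $r_2\le0.20$, which give

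$$
\varepsilon^2\le0.0267,\qquad\kappa\le0.080 .
$$

By Eq. (10), formation effects can then reduce the survival probability by at most 2.6% relative to $e^{-t}$.

The condition $r_1^2\le r_2$ is a test of assumptions (i) and (iii). It is saturated at $f_\chi\simeq21\%$. The central value of 25% exceeds this by less than one standard deviation, so the data lie at the edge of the allowed region, where the coherence vanishes.

The compact source of Refs. [2,3] is far from this region. For $V_{xk}=0$, Eq. (5) gives $Y-\chi=(1-V_{xx})/(1+V_{xx})$. Their spatial variance $\delta^2=4/(3m_c^2)$ and $J/\psi$ width $b^2=0.43\ \mathrm{fm}^2$ give $V_{xx}=2\delta^2/b^2=0.108$ for $m_c=1.5$ GeV. Then $Y\ge0.80$ and $r_2>0.9$ for every momentum distribution allowed by (iii). Their agreement with the $\psi'$ data therefore relies on the separate wave function assigned to that state.

Turning to p+A collisions, Eq. (9) gives $S_{\chi_c}=(S+2S^2)/3$ for a single Gaussian, on every path and at every energy. To lowest order in the density, the $\chi_c$ cross section is thus $5/3$ of that of the $J/\psi$, rather than equal to it.

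To the same order, Eqs. (8) and (9) give

$$
\sigma_{J/\psi}=\sigma_0(1-Z),\qquad
\sigma_{\psi'}=\sigma_0\Big[\frac73-\frac{1+\frac{10}3\chi^2+\frac52|Y|^2}{r_2}\,Z\Big],
$$

where $Z$ is the density-weighted path average of $\mathrm{Re}(Ye^{-iqz})$. Interference terms of this form are known from the two-channel model [9]. The ratio $\sigma_{\psi'}/\sigma_{J/\psi}=2$ fitted in Ref. [2] corresponds to $Z\simeq0.05$, well inside the range $|Z|\le0.16$ allowed by Eq. (7). This lowest-order check is not used below.

For the all-order bounds we take a uniform sphere with $R=1.2A^{1/3}$ fm and $n_A=0.138\ \mathrm{fm}^{-3}$. Its mean column density for Pb is $0.74\ \mathrm{fm}^{-2}$, close to the value $0.73\ \mathrm{fm}^{-2}$ for a realistic profile [12].

The path length is $2R\zeta$, where $\zeta\in[0,1]$ has the distribution $\frac32(1-\zeta^2)$. Let $X=2Rn_A\sigma_0$, which equals $0.1965\,\sigma_0/\mathrm{mb}$ for Pb and $0.1929\,\sigma_0/\mathrm{mb}$ for Au. Averaging Eq. (10) gives

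$$
\frac{G(X)}{1+\varepsilon^2}\le\bar S_{J/\psi}\le F(X), \tag{18}
$$

with

$$
G(X)=\frac{3}{X^3}\Big[\frac{X^2}2-1+(1+X)e^{-X}\Big],\qquad
F(X)=\kappa+(1-\kappa)I_2+2(\varepsilon-\kappa)(I_2-I_3).
$$

Here, with $c=X/2$,

$$
I_2=\frac{3}{2c^3}\big[c^2-2c+2\ln(1+c)\big],\qquad
I_3=\frac{3}{2c^3}\Big[\frac{c^2}2+\frac{c}{1+c}-\ln(1+c)\Big].
$$

Both $G$ and $F$ decrease with $X$. We define an effective cross section as the one for which the Glauber average $G$ equals $\bar S_{J/\psi}$, and we read the fitted SPS values in this sense.

An effective cross section of 7 mb in Pb means $\bar S_{J/\psi}=G(1.375)=0.630$. At $\sigma_0=10.4$ mb the upper bound is $F(2.043)=0.628$. At $\sigma_0=6.5$ mb the lower bound is $G(1.277)/1.0267=0.632$. Hence

$$
6.5\ \mathrm{mb}<\sigma_0<10.4\ \mathrm{mb}. \tag{19}
$$

Finally, we go to p+Au collisions at 29 GeV, keeping $\sigma_0$ and the limits on $r_1$ and $r_2$. The source need not be the same as at the SPS. Equations (18) and (19) give, at every rapidity,

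$$
\bar S_{J/\psi}>G(2.006)/1.0267=0.513 .
$$

At midrapidity and small transverse momentum, $\beta\gamma=3.93$ and $q=0.76\ \mathrm{fm}^{-1}$. The average of Eq. (11) is $(1+\ell^2)\,\Psi(\ell)\,G\big(X\frac{1-\ell^2}{1+\ell^2}\big)$, which decreases with $\sigma_0$ over the ranges considered here. At $\sigma_0=6.5$ mb we have $\ell=0.118$, and the bound is $1.057\,G(1.220)=0.698$. Therefore

$$
0.51<\bar S_{J/\psi}(\text{p+Au},\,29\ \mathrm{GeV})<0.70. \tag{20}
$$

Table 1 repeats this evaluation for other inputs.

**Table 1.** Limits for direct $J/\psi$ at midrapidity in p+Au collisions at 29 GeV, for $r_2\le0.20$. The first column is the effective cross section in Pb at the SPS. Limits are rounded outwards.

| SPS input (mb) | $r_1$ | $\sigma_0$ (mb) | $\bar S_{J/\psi}$ at FAIR | Effective cross section at FAIR (mb) |
|---|---|---|---|---|
| 7 [2] | $\ge0.40$ | 6.5–10.4 | 0.51–0.70 | 5.3–11.0 |
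| 7 [2] | $\sqrt{r_2}$ | 7.0–8.6 | 0.57–0.66 | 6.4–8.6 |
| 7 [2] | not used | 4.9–13.8 | 0.39–0.78 | 3.6–16.7 |
| 10 [2] | $\ge0.40$ | 9.5–16.1 | 0.39–0.63 | 7.3–16.8 |
| 3.8 [6] | $\ge0.40$ | 3.3–5.2 | 0.68–0.82 | 2.9–5.7 |
| Assumed in Ref. [2] | – | – | 0.34–0.54 | 10–20 |

The interval (20) is narrower than the band of Ref. [2] and overlaps only its upper edge. No row allows 20 mb, even when the $\chi_c$ data are not used.

The row with 10 mb is a cautious alternative. The NA60 data at 158 and 400 GeV cover the same laboratory rapidities, so their difference is unlikely to come from absorption [14]. The 3.8 mb input is the largest central value found for the SPS in Ref. [6] after correcting for energy loss. It refers to inclusive $J/\psi$ and is treated here as a direct one.

For the first row, Eq. (17) gives $\bar S_{\chi_c}>0.35$ and $\bar S_{\psi'}>0.24$. For the second row it gives $\bar S_{\chi_c}>0.44$ and $\bar S_{\psi'}>0.37$. The 20–40 mb assumed for the $\psi'$ in Ref. [2] correspond to 0.19–0.34.

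The p+p ratios have not been measured at FAIR. If only $r_2\le0.20$ is assumed there, the lower limit in Eq. (20) becomes 0.46. All lower limits remain valid if $\sigma_0$ decreases towards low energy.

These bounds are exact within assumptions (i)–(iii), and we have not established them for a Cornell potential or for sources outside the class (3). They also leave out nuclear parton distributions and initial-state energy loss, which must be added to predict the full p+A cross section. Within these assumptions, a survival probability at FAIR below the limits of Table 1 cannot be explained by the formation time. It would require an initial-state effect or a rise of the elementary cross section at low energy.
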